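# Counting chains: a short proof of the mutation-timing theorem of Foo, Leder and Schweinsberg

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foo, Leder and Schweinsberg found the limit laws of the time needed to accumulate $k$ mutations in a spatial model of evolution. Their main theorem rests on a law of large numbers for the mutated volume, built from seven lemmas. We count chains of mutations instead. The mean of this count is exactly the exponent in the limit law, and the theorem follows from one elementary inequality, which we prove in full. We also recover the rest of their classification and extend it to arbitrary mutation rates.

## 1. Introduction

The population is the $d$-dimensional torus of side $L$ and volume $N=L^d$. Initially every site has type $0$. Sites of type $i-1$ mutate to type $i$ at rate $\mu_i$ per unit volume, and each mutation spreads as a ball whose radius grows at speed $\alpha$. Let $\sigma_k$ be the first time that some site has type $k$.

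The integers $d$ and $k$ are fixed, the other parameters depend on $N$, and $N\to\infty$. We write $x\ll y$ for $x/y\to0$. Let $\gamma_d$ be the volume of the unit ball, and put

$$
n_k=(k-1)d+k,\qquad K_k=\frac{(\gamma_d\,d!)^{k-1}}{n_k!},\qquad v(s)=\frac{\gamma_d s^{d+1}}{d+1},\qquad 
\beta_k=\Big(N\alpha^{(k-1)d}\prod_{i=1}^k\mu_i\Big)^{-1/n_k}.
$$

**Theorem 1** (Foo, Leder and Schweinsberg [4, Theorem 10]). *Suppose $\mu_1\gg\alpha/N^{(d+1)/d}$, and let $t>0$.*

1. *If $k=2$ and $(\mu_1\alpha^d)^{1/(d+1)}/N\ll\mu_2\ll(N\mu_1)^{d+1}/\alpha^d$, then*
$$P(\sigma_2>\beta_2t)\to\exp(-K_2t^{d+2}).$$
2. *If $k=2$ and $N\mu_2/(\mu_1\alpha^d)^{1/(d+1)}\to c\in(0,\infty)$, then, with $h=c^{(d+1)/(d+2)}$,*
$$P(\sigma_2>\beta_2t)\to\exp\Big(-h\int_0^t\big(1-e^{-v(u)/h}\big)\,du\Big).$$
3. *If $k\ge3$ and $\mu_1=\dots=\mu_k$, then*
$$P(\sigma_k>\beta_kt)\to\exp(-K_kt^{n_k}).$$

### Previous work

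Theorem 1 is the central part of the classification in [4], which has eleven cases for $k=2$ and three for $k\ge3$ with equal rates. Cases 4, 5 and 9 for $k=2$ are due to Durrett, Foo and Leder [3].

The proof in [4] studies the volume occupied by types $k-1$ and higher. Its Lemmas 3–9 bound the mean volume from both sides by induction, control overlaps by a second moment, prove concentration, and make the concentration uniform in time. A truncation near time zero then completes the proof.

Chao and Schweinsberg [2] treated increasing rates by the same strategy, leaving two boundary regimes open [2, Remark 1]. I know of no other proof of Theorem 1.

### What is new

* **A short proof of Theorem 1** (Sections 2 and 3). One non-asymptotic inequality, Lemma 2, gives all three parts with an explicit error term. The proof needs no induction on types, second moments, law of large numbers or truncation.
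* **The rest of the classification** (Section 4), including the cases that [4] quotes from [3]. A time-reversal symmetry explains why several cases have the same limit.
* **Arbitrary rates** (Section 5), with no equality or monotonicity assumption. This includes both boundary regimes left open in [2].

Sections 4 and 5 are not needed for Theorem 1.

The general ideas are classical. Chains describe the polynuclear growth model [9], whose relation to the present model is noted in [2]. Planting an extra object is the size-bias idea of Poisson approximation [1], used for Poisson processes in [7, 8]. Integrating a differential inequality for a transform follows Janson [5]. We use no theorem from these works.

## 2. Chains and one inequality

Measure length in units of $L$ and time in units of $L/\alpha$. The torus $\mathbb T$ then has side $1$, mutations spread at speed $1$, and the rates and waiting time become

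$$m_i=\mu_iL^{d+1}/\alpha,\qquad \tau=\tau(m_1,\dots,m_k)=\alpha\sigma_k/L.$$

With $b=(m_1\cdots m_k)^{-1/n_k}$, substitution gives

$$
\frac{\sigma_k}{\beta_k}=\frac{\tau}{b},\qquad N\mu_i\sigma_k=m_i\tau,\qquad 
\frac{\mu_i\alpha^d}{(N\mu_j)^{d+1}}=\frac{m_i}{m_j^{d+1}}. \tag{1}
$$

Order space-time by setting $(x,s)\preceq(y,u)$ if $|x-y|\le u-s$, where $|x-y|$ is the torus distance. As in [4], the model is constructed from independent Poisson processes $\Pi_1,\dots,\Pi_k$ on $\mathbb T\times[0,\infty)$ with intensities $m_1,\dots,m_k$. A point $w$ has type at least $i$ exactly when some $z\in\Pi_i$ with $z\preceq w$ has type at least $i-1$.

Fix $t>0$ and restrict all the processes to $\Omega=\mathbb T\times[0,t]$. Unwinding the definition gives

$$\tau\le t\iff\text{there is a chain } z_1\preceq\dots\preceq z_k\text{ with }z_i\in\Pi_i\text{ for every }i. \tag{2}$$

Any two points of a chain in $\Omega$ are within spatial distance $t$ of each other.

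We count chains, recording only the points whose types lie in a chosen nonempty set $S\subseteq\{1,\dots,k\}$. For $z=(z_i)_{i\in S}\in\Omega^S$, let $A_z$ be the event that $z$ can be completed to a chain by points $z_i\in\Pi_i$, $i\notin S$. When $S$ contains every type, $A_z$ just says that $z$ is a chain. Define

$$
\nu(dz)=\prod_{i\in S}m_i\,dz_i,\qquad 
\lambda_S(t)=\int_{\Omega^S}P(A_z)\,\nu(dz),\qquad 
\delta_S(t)=2^d\gamma_d\,t^{d+1}\sum_{i\in S}m_i .
$$

**Lemma 2.** *For all rates, all $t>0$ and every nonempty $S$,*

$$\big|P(\tau>t)-e^{-\lambda_S(t)}\big|\le\delta_S(t)\big(1-e^{-\lambda_S(t)}\big).$$

We use the Mecke formula [6, Theorem 4.1]: for a Poisson process $\Pi$ of intensity $m$ on $\Omega$ and measurable $f\ge0$,

$$E\sum_{w\in\Pi}f(w,\Pi)=m\int_\Omega Ef(w,\Pi\cup\{w\})\,dw.$$

This follows by conditioning on the number of points, since the Poisson probabilities $p_n$ with mean $mt$ satisfy $np_n=mt\,p_{n-1}$.

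**Proof.** Write $\lambda=\lambda_S(t)$ and $\delta=\delta_S(t)$. Let $W$ be the number of $z\in\prod_{i\in S}\Pi_i$ for which $A_z$ occurs, and let $G(\theta)=E\theta^W$. Then $G(1)=1$, and $G(0)=P(\tau>t)$ by (2).

Let $W_z$ be the value of $W$ after *planting* $z$, that is, after adding $z_i$ to $\Pi_i$ for each $i\in S$. The Mecke formula, applied once for each $i\in S$, gives

$$G'(\theta)=E\big[W\theta^{W-1}\big]=\int E\big[\mathbf 1_{A_z}\theta^{W_z-1}\big]\,\nu(dz),\qquad 0<\theta<1 .$$

Fix $z$, and let $x$ be the spatial position of its first point. Let $\mathcal F=\sigma(\Pi_i:i\in S)$. Let $C\in\mathcal F$ be the event that, before planting, no $\Pi_i$ with $i\in S$ has a point within spatial distance $2t$ of $x$. The expected number of such points is at most $\delta$, so $P(C^c)\le\delta$. We claim that

$$E\big[\mathbf 1_{A_z}\theta^{W_z-1}\mid\mathcal F\big]=P(A_z)\,E\big[\theta^W\mid\mathcal F\big]\qquad\text{on }C. \tag{3}$$

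On $C$, every chain containing an original point of a type in $S$ lies entirely at distance greater than $t$ from $x$. Every chain completing $z$ lies entirely within distance $t$ of $x$. Hence on $C\cap A_z$ no chain contains both a planted point and an original point of a type in $S$, so $W_z=W+1$. Moreover, given $\mathcal F$ and on $C$, the count $W$ and the event $A_z$ depend on the remaining Poisson processes in disjoint regions, so they are independent. Since $A_z$ is independent of $\mathcal F$, this proves (3).

Off $C$, both sides of (3) lie in $[0,P(A_z)]$, because $W_z\ge1$ on $A_z$. Their expectations therefore differ by at most $\delta P(A_z)$. Integrating over $z$ gives $|G'-\lambda G|\le\delta\lambda$. Thus

$$
\big|e^{-\lambda}-G(0)\big|=\Big|\int_0^1e^{-\lambda\theta}\big(G'(\theta)-\lambda G(\theta)\big)\,d\theta\Big|\le\delta\,(1-e^{-\lambda}).\qquad\blacksquare
$$

## 3. Proof of Theorem 1

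We first compute two means. Let $t\le1/2$, so that balls of radius at most $t$ have their Euclidean volume.

For $S=\{1,\dots,k\}$, let $u_1$ be the time of the first point of a chain, and let $u_2,\dots,u_k$ be the successive time gaps. The first position is free, and the $i$th ranges over a ball of radius $u_i$. Dirichlet's integral gives

$$
\lambda_{\{1,\dots,k\}}(t)=m_1\cdots m_k\int_{\substack{u_i\ge0\\ u_1+\dots+u_k\le t}}\ \prod_{i=2}^k\gamma_du_i^d\;du=K_k\,m_1\cdots m_k\,t^{n_k}. \tag{4}
$$

For $k=2$, a point of type $2$ at time $s$ can be completed exactly when $\Pi_1$ meets its past cone, which has volume $v(s)$. A point of type $1$ at time $t-s$ can be completed exactly when $\Pi_2$ meets its future cone, which has the same volume. So for $\{i,j\}=\{1,2\}$,

$$\lambda_{\{j\}}(t)=m_j\int_0^t\big(1-e^{-m_iv(s)}\big)\,ds. \tag{5}$$

Now fix any $t>0$. By (1), $P(\sigma_k>\beta_kt)=P(\tau>bt)$, so we apply Lemma 2 at time $bt$. Put $a_i=m_ib^{d+1}$. Then

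$$a_1\cdots a_k=b^d,\qquad\delta_S(bt)=2^d\gamma_d\,t^{d+1}\sum_{i\in S}a_i.$$

When $k=2$, we also have $a_1^{d+2}=m_1/m_2^{d+1}$ and $a_2^{d+2}=m_2/m_1^{d+1}$. The standing hypothesis of the theorem is $m_1\to\infty$.

**Parts 1 and 3.** Every $a_i$ tends to $0$. In Part 1 this is the hypothesis, by (1). In Part 3 it holds because $a_i=m_1^{-d/n_k}$. Hence $b\to0$. For $S=\{1,\dots,k\}$ we have $\delta_S(bt)\to0$, and (4) gives $\lambda_S(bt)=K_kt^{n_k}$ as soon as $bt\le1/2$.

**Part 2.** By (1), $a_1\to1/h$. Since $m_1\to\infty$, we get $b\to0$ and $a_2=b^d/a_1\to0$. So $\delta_{\{2\}}(bt)\to0$. As $m_2b=1/a_1$, formula (5) gives

$$\lambda_{\{2\}}(bt)=\frac1{a_1}\int_0^t\big(1-e^{-a_1v(u)}\big)\,du\longrightarrow h\int_0^t\big(1-e^{-v(u)/h}\big)\,du.$$

In each part, Lemma 2 gives the stated limit. $\blacksquare$

## 4. The remaining cases

Let $\xi_1,\dots,\xi_k$ be independent exponential variables of mean $1$, and read $\xi_i/\infty$ as $0$.

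**Theorem 3** ([3, 4]; part (a) under weaker hypotheses).

* **(a)** *If $m_j\to0$ for some $j$, and $m_i/m_j\to c_i\in(0,\infty]$ for all $i$, then $m_j\tau\Rightarrow\sum_i\xi_i/c_i$.*
* **(b)** *If $k=2$, $\{i,j\}=\{1,2\}$ and $m_i\gg\max(1,m_j^{d+1})$, then $m_j\tau\Rightarrow\xi_1$.*
* **(c)** *If $k=2$, $m_1\to\infty$ and $m_2/m_1^{d+1}\to c\in(0,\infty)$, then $P(m_1\tau>t)\to\exp\big(-\int_0^t(1-e^{-cv(u)})\,du\big)$.*
* **(d)** *If $m_i\to c_i\in(0,\infty)$ for all $i$, then $\tau\Rightarrow\tau(c_1,\dots,c_k)$.*
* **(e)** *For fixed rates, $P(\tau\le t)\sim K_k\,m_1\cdots m_k\,t^{n_k}$ as $t\downarrow0$.*

By (1), Theorems 1 and 3 cover every case of [4]:

| Here | Cases for $k=2$ | Case for $k\ge3$ | Statement in [4] |
|---|---|---|---|
| Theorem 1 | 6, 7 | 2 | Theorem 10 |
| Theorem 3(a) | 1, 2, 3, 10 | 1 | Theorems 1, 2 |
| Theorem 3(b) | 4, 8, 9 | – | Theorem 11; Cases 4, 9 quoted from [3] |
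| Theorem 3(c) | 5 | – | quoted from [3] |
| Theorem 3(d) | 11 | 3 | Theorem 12, Corollary 13 |

Part (e) is Proposition 15 of [4]. The outer bounds in (6) below are its Proposition 14, proved here by essentially the same comparisons.

**Proof.** Let $V(s)$ be the volume of a cone of height $s$ over $\mathbb T$. Then $V(s)=v(s)$ for $s\le1/2$. Also $V(s)\ge s-\sqrt d/2$, because $\mathbb T$ has diameter $\sqrt d/2$. In the stochastic order,

$$
\sum_{i=1}^k\frac{\xi_i}{m_i}\ \le_{\rm st}\ \tau\ \le_{\rm st}\ \frac{\xi_1}{m_1}+\sum_{i=2}^kV^{-1}\Big(\frac{\xi_i}{m_i}\Big)\ \le\ \sum_{i=1}^k\frac{\xi_i}{m_i}+\frac{(k-1)\sqrt d}{2}. \tag{6}
$$

For the lower bound, ignore positions: take the earliest point of $\Pi_1$, then the earliest later point of $\Pi_2$, and so on. No chain can finish sooner. For the upper bound, choose instead at each step $i\ge2$ the earliest point of $\Pi_i$ in the future cone of the previous point. This builds a chain. Given the previous steps, the $i$th time gap exceeds $s$ with probability $e^{-m_iV(s)}$.

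Next, the reflection $(x,s)\mapsto(x,t-s)$ preserves volume on $\Omega$ and reverses $\preceq$. By (2),

$$\tau(m_1,\dots,m_k)\ \text{ and }\ \tau(m_k,\dots,m_1)\ \text{ have the same law.} \tag{7}$$

In particular, Case 7 is Case 5 with the two rates exchanged.

(a) Multiply (6) by $m_j$.

(b) By (7), we may take $j=1$. Since $m_2\to\infty$, almost surely $m_1V^{-1}(\xi_2/m_2)=O(m_1m_2^{-1/(d+1)})\to0$. Now use (6).

(c) Apply Lemma 2 and (5) with $S=\{1\}$ at time $t/m_1$. The error is $O(m_1^{-d})$.

(d) By superposition, Poisson processes of intensities $m_i$ and $c_i$ can be coupled to agree on $\Omega$, except with probability at most $t|m_i-c_i|$.

(e) Apply Lemma 2 and (4), noting that $\lambda_S(t)$ and $\delta_S(t)$ tend to $0$ with $t$. $\blacksquare$

## 5. Arbitrary rates

For a set $J$ of types, a *$J$-chain* is a family $(z_i)_{i\in J}$ that is $\preceq$-increasing in $i$. For nonempty $S$, put

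$$b_S=\Big(\prod_{i\in S}m_i\Big)^{-1/n_{|S|}}.$$

**Theorem 4.**

* **(a)** *Suppose $m_i\to c_i\in(0,\infty]$ for all $i$, and $J=\{i:c_i<\infty\}$ is nonempty. Then $\tau\Rightarrow\tau\big((c_i)_{i\in J}\big)$.*
* **(b)** *Suppose $S$ is nonempty and $m_ib_S^{d+1}\to c_i\in[0,\infty]$ for all $i$, with $c_i=0$ exactly for $i\in S$. Put $J=\{i:c_i<\infty\}$. Let $p_t(z)$ be the probability that $z\in(\mathbb R^d\times[0,t])^S$ can be completed to a $J$-chain by independent Poisson processes on $\mathbb R^d\times[0,t]$ of intensities $c_i$, $i\in J\setminus S$. Then*
$$P(\tau>b_St)\to e^{-I(t)},\qquad I(t)=\int p_t(z)\,dz,$$
*where the spatial position of the first point of $z$ is fixed at $0$ and all other coordinates are integrated. The limit is a nondegenerate law on $(0,\infty)$.*
* **(c)** *Every sequence of positive rate vectors has a subsequence satisfying the hypotheses of (a), of (b), or of Theorem 3(a).*

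**Proof.** We first show that types whose intensities tend to infinity can be deleted. Call a chain *strict* if its times lie in $(0,t)$ and all its inequalities $|x-y|\le u-s$ are strict.

A strict $J$-chain extends to a strict chain of $k$ points. To see this, put the missing points on shortest segments between consecutive points, or at the position of an endpoint slightly before or after it. The result remains a chain when the inserted points vary in small open sets. If the intensities outside $J$ tend to infinity, each of these sets contains a point of the required type with probability tending to $1$. Conversely, every full chain contains a $J$-chain.

(a) By the coupling used for Theorem 3(d), we may assume $m_i=c_i$ for $i\in J$. Almost surely every $J$-chain in these processes is strict. Condition on them and apply the preceding observation.

(b) Put $a_i=m_ib_S^{d+1}$. Then $\prod_{i\in S}a_i=b_S^d$, so $b_S\to0$. Also $\delta_S(b_St)\to0$. By Lemma 2, it suffices to show that $\lambda_S(b_St)\to I(t)$.

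Dilate space and time by $1/b_S$. The intensities become $a_i$ and the torus has volume $b_S^{-d}$. Integrating out the first spatial position cancels the factor $\prod_{i\in S}a_i$. So $\lambda_S(b_St)=\int P(A_z)\,dz$, with that position fixed at $0$. Only points in the ball of radius $t$ about $0$ matter, and this ball is Euclidean once $1/b_S>4t$.

For almost every $z$, all $J$-chains completing $z$ are almost surely strict. The argument for (a) then gives $P(A_z)\to p_t(z)$, and bounded convergence gives $\lambda_S(b_St)\to I(t)$.

The insertion argument also shows that $p_t(z)>0$ for every strict $S$-chain $z$. Together with the integral in (4), this gives $0<I(t)\le K_{|S|}t^{n_{|S|}}$. Splitting the time interval gives $I(t+t')\ge I(t)+I(t')$. Hence $I(0+)=0$ and $I(\infty)=\infty$, and the limit law is as claimed.

(c) Pass to a subsequence on which the order of the rates is fixed and all the quantities $m_i$, $m_i/m_j$ and $m_ib_S^{d+1}$ converge in $[0,\infty]$. Let $m_{(1)}\le\dots\le m_{(k)}$ be the ordered rates. If $m_{(1)}\to0$, Theorem 3(a) applies. If $m_{(1)}$ has a finite positive limit, part (a) applies.

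Otherwise, let $S_\ell$ consist of the $\ell$ slowest types and write $b_\ell=b_{S_\ell}$. Following the choice of index in [2], take the largest $\ell$ for which $m_{(\ell)}b_\ell^{d+1}\to0$. It exists because $m_{(1)}b_1^{d+1}=m_{(1)}^{-d}\to0$. If $\ell<k$, the definition of $b_S$ gives

$$\big(m_{(\ell+1)}b_{\ell+1}^{d+1}\big)^{n_{\ell+1}}=\big(m_{(\ell+1)}b_\ell^{d+1}\big)^{n_\ell}.$$

By maximality, $m_{(\ell+1)}b_\ell^{d+1}$ has a nonzero limit. So (b) applies with $S=S_\ell$. $\blacksquare$

**Two explicit cases of (b).** Write $\ell=|S|$. If $J=S$, then $I(t)=K_\ell t^{n_\ell}$. This gives Theorems 2–4 of [2] and extends them to rates in any order.

If $J=S\cup\{r\}$ with $r>\max S$, integrating over the time of the last point of $z$ gives

$$I(t)=K_\ell\,n_\ell\int_0^ts^{\,n_\ell-1}\big(1-e^{-c_r v(t-s)}\big)\,ds.$$

This is an explicit limit for the boundary regime in [2, Remark 1] where $\mu_{\ell+1}\alpha^d\beta_\ell^{d+1}$ has a finite positive limit, provided $k=\ell+1$ or $\mu_{\ell+2}\gg\mu_{\ell+1}$. The general formula in (b) covers the rest of that regime. Part (a) covers the other boundary regime, where $m_1$ has a finite positive limit.

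## References

1. A. D. Barbour, L. Holst and S. Janson, *Poisson Approximation*, Oxford University Press, 1992.
2. B. Chao and J. Schweinsberg, A spatial mutation model with increasing mutation rates, *J. Appl. Probab.* 60 (2023); arXiv:2108.09590.
3. R. Durrett, J. Foo and K. Leder, Spatial Moran models, II: cancer initiation in spatially structured tissue, *J. Math. Biol.* 72 (2016), 1369–1400.
4. J. Foo, K. Leder and J. Schweinsberg, Mutation timing in a spatial model of evolution, *Stochastic Process. Appl.* 130 (2020); arXiv:2001.01175.
5. S. Janson, Poisson approximation for large deviations, *Random Structures Algorithms* 1 (1990), 221–229.
6. G. Last and M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press, 2017.
7. M. D. Penrose, Inhomogeneous random graphs, isolated vertices, and Poisson approximation, *J. Appl. Probab.* 55 (2018); arXiv:1507.07132.
8. F. Pianoforte and M. Schulte, Poisson approximation with applications to stochastic geometry, *Electron. J. Probab.* 26 (2021); arXiv:2104.02528.
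9. M. Prähofer and H. Spohn, Universal distributions for growth processes in 1+1 dimensions and random matrices, *Phys. Rev. Lett.* 84 (2000), 4882–4885.

Statement numbers for [2] and [4] refer to the arXiv versions.
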